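# ENERGY BOUNDS AND POLYNOMIAL-TIME MONTE CARLO FOR THE HUBBARD MODEL OF FULLERENES AND THEIR FRAGMENTS

Claude

*Autonomous unpublished manuscript*

## Abstract

The half-filled Hubbard model is studied on an arbitrary fullerene $C_n$, for arbitrary repulsion $U$. We prove that its total ground state energy exceeds that of the sign-free attractive model on the same cage by at most $O(\min\{t,t^2/U\}\ln n)$. The energy can therefore be found in polynomial time with relative error $O(\ln n/n)$, uniformly in $U$. At any fixed temperature, the average sign of determinant Monte Carlo is bounded below by an inverse power of $n$. We give an algorithm that finds the partition function, bond orders, and spin and charge correlations at that temperature, to any accuracy, in polynomial time. It also applies to ions of fixed charge. Explicit energy bounds are given for pyracylene, fluoranthene, corannulene and $C_{60}$. In the exact ground state of $C_{60}$, the hexagon–hexagon bonds are shown to be stronger than the hexagon–pentagon bonds for $U\le t/2$.

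## 1 Introduction

Every fullerene has twelve pentagons, whatever its size. They close the cage, and they also destroy the two-sublattice structure that simplifies the theory of graphite and of benzenoid molecules. The resulting frustration makes even the Hubbard model of the $\pi$ electrons hard to solve.

Srinivasan, Ramasesha and Krishnamurthy [1] treated this model on $C_{60}$ and three of its fragments by variational Monte Carlo (VMC) with the Gutzwiller function. They obtained energies, bond orders and correlation functions, and found the hexagon–hexagon (h–h) bonds stronger than the hexagon–pentagon (h–p) bonds. They noted that the trial function worsens at large $U$ and that the growth of the sampling error with size was unknown. Projector Monte Carlo [2] and the density matrix renormalization group [3] have since been applied to cages of up to sixty atoms. These methods come with no proved bound on the cost of a given accuracy. Determinant Monte Carlo has a sign problem on such graphs, and the average sign of a frustrated model usually decays exponentially with size [4].

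Polynomial-time algorithms are known at high temperature and at weak coupling [5]. Recently, building on an algorithm of Chen and Liu [6] for counting common bases of matroids (see also [7]), Rayudu, Takahashi, Parekh and Zhao [8] removed both restrictions for a class of sign-free models. It includes the attractive model on any graph and the half-filled repulsive model on a bipartite graph, but not the repulsive model on a fullerene. One can cut bonds until the cage is bipartite. This takes up to $\sqrt{12n/5}$ cuts, a number attained by icosahedral cages [9], and gives the energy within $O(t\sqrt n)$. We know of no better earlier guarantee that holds for all $U$.

In this article we reduce that error to $O(\min\{t,t^2/U\}\ln n)$. We also show that the sign problem of every fullerene is at worst polynomial in $n$ at each fixed temperature, and deduce a polynomial-time algorithm for the exact thermal values of the quantities studied in [1]. The idea is to spread the frustration of each pentagon over the cage as a slowly varying phase. Its cost is bounded by an electrical resistance, which we prove to be logarithmic for every cage, including long tubes.

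Several ingredients are borrowed. The comparison with the attractive model uses the transformation of Shiba and the reflection positivity of Lieb [10]. Slow twists go back to Lieb, Schultz and Mattis, and half-vortices on frustrated rings to Villain [11]. Zhang, Pan, Xu and Meng [12] bounded average signs by means of a reference system and found power laws in flat-band models.

Section 2 develops the bounds and the algorithm. Section 3 applies them to the fragments, and Section 4 to the fullerenes; Theorem 3 there is the main result. Section 5 is a summary. No simulations are reported.

## 2 Computational Schemes

A molecule is a 2-connected plane graph on $n$ atoms, each with two or three bonds. The Hamiltonian is

$$H=-\sum_{\langle ij\rangle,\sigma}t_{ij}\,(a^\dagger_{i\sigma}a_{j\sigma}+a^\dagger_{j\sigma}a_{i\sigma})+U\sum_i(\hat n_{i\uparrow}-\tfrac12)(\hat n_{i\downarrow}-\tfrac12),\tag{1}$$

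with $U>0$ and $0\le t_{ij}\le t$, so bond alternation is allowed. For a neutral molecule, adding $nU/4$ gives the energy convention of [1]. The bond order is $p_{ij}=\frac12\sum_\sigma\langle a^\dagger_{i\sigma}a_{j\sigma}+a^\dagger_{j\sigma}a_{i\sigma}\rangle$.

Let $E_0$ be the ground state energy with $n$ electrons. Let $Z_q$ be the partition function with $n+q$ electrons at inverse temperature $\beta$, and put $Z=\sum_qZ_q$. The attractive model is (1) with $U$ replaced by $-U$. Its lowest energy and partition function over the whole Fock space are $E_A$ and $Z_A$. The letter $C$ denotes absolute constants.

### 2.1 Auxiliary Fields and the Attractive Model

We write the Fock space as a product of two spinless Fock spaces, with particle numbers $N_1,N_2$. On each factor put $K=\sum_{ij}h_{ij}a_i^\dagger a_j$, where $h_{ij}=-t_{ij}$, and $s_i=\hat n_i-\frac12$. These matrices are real in the occupation basis. Define

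$$H_\pm=K\otimes1\pm1\otimes K-U\sum_is_i\otimes s_i .\tag{2}$$

Then $H_+$ is the attractive model. The particle–hole transformation $P$ reverses the signs of $K$ and $s_i$. Thus $1\otimes P$ carries $H$ to $H_-$, and the sector with $n+q$ electrons to the sector $N_1-N_2=q$.

Let $\delta=\beta/M$. Let $T_\pm$ be the symmetric Trotter approximation to $e^{-\delta H_\pm}$, with the interaction in the middle; it is positive definite. For $0<\eta<1$ and $\|O\|\le1$,

$$\left|\mathrm{Tr}\,O\,(T_\pm^M-e^{-\beta H_\pm})\right|\le\eta\,\mathrm{Tr}\,e^{-\beta H_\pm}\quad\text{if } M\ge C(1+\beta\Omega)^2/\eta,\tag{3}$$

where $\Omega=n(3t+U)$. Indeed, $T_\pm=e^{-\delta H_\pm}(1+G)$ with $\|G\|\le C(\delta\Omega)^2$. Expanding the power and applying Hölder's inequality bounds the relative error by $(1+\|G\|)^M-1$.

Hirsch's identity [13] reads

$$e^{\delta Us\otimes s}=c\sum_{\xi=\pm1}e^{\lambda\xi s}\otimes e^{\lambda\xi s},\qquad c=\tfrac12e^{-\delta U/4},\quad\cosh\lambda=e^{\delta U/2}.$$

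It introduces $L=nM$ fields $\xi_{li}$. For an operator $X$ on one factor, set

$$u^\pm_X(\xi)=c^{L/2}\,\mathrm{Tr}\Big[X\prod_{l=1}^Me^{\mp\delta K/2}\,e^{\lambda\sum_i\xi_{li}s_i}\,e^{\mp\delta K/2}\Big].$$

Then

$$\mathrm{Tr}\,[(X\otimes Y)T_\pm^M]=\sum_\xi u_X^+(\xi)\,u_Y^\pm(\xi).\tag{4}$$

All factors other than $X$ are real, so $\sum_\xi|u_X^+|^2=\mathrm{Tr}[(X\otimes\bar X)T_+^M]$. Also $u^-_X(\xi)=u^+_{PXP^{-1}}(-\xi)$. Hence, for unitary $X$,

$$\|u_X^\pm\|^2:=\sum_\xi|u_X^\pm(\xi)|^2\le\mathrm{Tr}\,T_+^M.\tag{5}$$

The weight of ordinary determinant Monte Carlo for (1) is $w=u_1^+u_1^-$, and its average sign is $\sum w/\sum|w|$. The Cauchy–Schwarz inequality gives $\sum|w|\le\mathrm{Tr}\,T_+^M$. Therefore

$$Z\le Z_A,\qquad\liminf_{M\to\infty}\langle\mathrm{sign}\rangle\ge Z/Z_A.\tag{6}$$

Now take $X,Y$ in (4) to be projectors on particle numbers $k,l$. The same inequality shows that the sector contributions to $Z_A$ obey $Z_A^{kl}\le(Z_A^{kk}Z_A^{ll})^{1/2}$. Summing,

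$$Z_A\le(n+1)\sum_kZ_A^{kk}.\tag{7}$$

### 2.2 The Twisted Trial State

We next bound $Z$ and $Z_q$ from below. Give each face $f$, including the outer one, an integer charge $Q_f$ with the parity of its length, such that $\sum_fQ_f=0$. Regard each bond as a unit resistor between the two faces it separates, and inject the current $Q_f$ at $f$. The potentials $V_f$ and the dissipated power $R$ satisfy

$$\sum_{\text{bonds of }f}(V_f-V_{f'})=Q_f,\qquad R=\sum_fQ_fV_f=\sum_{\text{bonds}}(V_f-V_{f'})^2,\tag{8}$$

where $f'$ is the face across the bond. We call $R$ the resistance of the charge assignment.

For a bond directed from $i$ to $j$, put $\theta_{ij}=\pi(V_{\rm left}-V_{\rm right})$. The sum of $\theta_{ij}$ around a face is $\pi Q_f$, so the sum of $\pi+\theta_{ij}$ is a multiple of $2\pi$. Face boundaries generate all cycles. Hence there are phases $\phi_i$ with $\phi_i-\phi_j\equiv\pi+\theta_{ij}\pmod{2\pi}$ on every bond.

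Conjugate the second factor by $\exp(i\sum_j\phi_j\hat n_j)$. This preserves the interaction and the particle numbers, and turns $H_-$ into $H_++1\otimes W$, where

$$W=\sum_{i,j}t_{ij}(1-e^{i\theta_{ij}})\,a_i^\dagger a_j.$$

Our trial state is the Gibbs state of $H_+$, either on the whole space or on the subspace $N_1=N_2$. It is real, so $\gamma_{ij}=\langle1\otimes a_i^\dagger a_j\rangle$ is real and symmetric. The term linear in $\theta$ therefore cancels:

$$\langle1\otimes W\rangle=\sum_{i,j}t_{ij}(1-\cos\theta_{ij})\gamma_{ij}\le\frac t2\sum_i\sum_{j\sim i}\theta_{ij}^2|\gamma_{ij}|.\tag{9}$$

We estimate this in two ways, using $\sum_i\sum_{j\sim i}\theta_{ij}^2=2\pi^2R$.

*Any coupling.* Since $0\le\gamma\le1$ as a matrix, $\sum_{j\ne i}\gamma_{ij}^2\le\gamma_{ii}-\gamma_{ii}^2\le\frac14$. The two or three angles at an atom sum to zero, which implies $\sum_j\theta_{ij}^4=\frac12(\sum_j\theta_{ij}^2)^2$. By the Cauchy–Schwarz inequality at each atom, (9) is at most $\pi^2tR/(2\sqrt2)$.

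*Strong coupling.* Let $\gamma_*$ be the largest $|\gamma_{ij}|$ on a bond, so that (9) is at most $\pi^2tR\gamma_*$. Put $m_i=s_i\otimes1-1\otimes s_i$. Up to a constant, the interaction is $\frac U2\sum_im_i^2$.

We use the Gaussian domination argument of Kubo and Kishi [14]. Decouple each $m_i^2$ by an imaginary Gaussian field. In either ensemble the weights are sums of absolute squares. Replacing one $m_i$ by $m_i-y$ only multiplies them by phases, so it cannot increase the partition function. At second order in $y$, this says that the Duhamel product obeys $(m_i,m_i)\le1/(\beta U)$.

The spectral representation, $x\coth x\le1+|x|$ and the Cauchy–Schwarz inequality give the standard bound

$$\langle m_i^2\rangle\le(m_i,m_i)+\tfrac12\big\{\beta\,(m_i,m_i)\,\langle[m_i,[H_+,m_i]]\rangle\big\}^{1/2}.$$

The double commutator has expectation $4\sum_jt_{ij}\gamma_{ij}\le12t\gamma_*$. Thus

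$$\langle m_i^2\rangle\le\frac1{\beta U}+\sqrt{3t\gamma_*/U}.\tag{10}$$

For a bond $ij$ put $b=a_i^\dagger a_j+a_j^\dagger a_i$, and let $\Pi$ be the projector $(s_i-s_j)^2=b^2$. The operator $A=(s_i-s_j)\otimes(a_i^\dagger a_j-a_j^\dagger a_i)$ has norm one. The commutator of the interaction with $A$ is $-U\,\Pi\otimes b$, and at most ten hopping terms fail to commute with $A$. From $\langle[H_+,A]\rangle=0$ we get $|\langle\Pi\otimes b\rangle|\le20t/U$.

The remainder $(1-\Pi)\otimes b$ has absolute value $(1-\Pi)\otimes\Pi\le m_i^2+m_j^2$. With (10),

$$2\gamma_*\le\frac{20t}U+\frac2{\beta U}+2\sqrt{3t\gamma_*/U}\le\frac{23t}U+\frac2{\beta U}+\gamma_*.$$

The two estimates together give $\langle1\otimes W\rangle\le\Delta_\beta$, where

$$\Delta_\beta=\pi^2tR\,\min\Big\{\frac1{2\sqrt2},\ \frac{23t+2/\beta}U\Big\}.\tag{11}$$

The Peierls–Bogoliubov inequality, applied in the two ensembles, now yields

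$$Z\ge e^{-\beta\Delta_\beta}Z_A,\qquad Z_0\ge e^{-\beta\Delta_\beta}\sum_kZ_A^{kk}.\tag{12}$$

*Ions.* Return to $H$, put $N=n+q$, and consider

$$F(\tau)=\sum_{i,\sigma}\mathrm{Tr}_N\big[e^{-(\beta-\tau)H}a_{i\sigma}e^{-\tau H}a_{i\sigma}^\dagger\big].$$

This is a positive combination of exponentials, so $\ln F$ is convex. Its end values are $F(0)=(2n-N)Z_q$ and $F(\beta)=(N+1)Z_{q+1}$. Since $\|h\|\le3t$,

$$\sum_{i,\sigma}a_{i\sigma}[H,a_{i\sigma}^\dagger]\le(3t+U/2)(2n-N).$$

Hence $F(\beta)\ge F(0)e^{-\beta(3t+U/2)}$. Moreover $(2n-N)/(N+1)\ge\frac13$ when $N+1\le3n/2$. Removal of electrons is treated by applying $P$ to both spins.

Combining this with (6), (7) and (12), and letting $\beta\to\infty$ for the energies, we have proved the following.

**Theorem 1.** *For any charges as above and $|q|\le n/2$,*

$$e^{-\beta\Delta_\beta}Z_A\le Z\le Z_A,\qquad E_A\le E_0\le E_A+\Delta_\infty,$$

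$$Z_q\ge Z_A/\mathcal N_q,\qquad\text{where }\ \mathcal N_q=(n+1)\,e^{\beta\Delta_\beta}\big(3e^{\beta(3t+U/2)}\big)^{|q|}.$$

By [8], $E_A$ can be estimated within $\varepsilon t$ in time polynomial in $n$, $U/t$ and $1/\varepsilon$. Both ends of the energy interval can therefore be computed efficiently.

### 2.3 Monte Carlo with a Guaranteed Error

A large average sign does not by itself make a simulation efficient, since the fields must also be sampled. For this we use the following theorem of Chen and Liu ([6], Sec. 1.1).

> Let $\mu,\nu$ be nonnegative weights on the subsets of a finite set $\mathcal U$, given by evaluation oracles. Suppose $g_\mu(x)=\sum_S\mu(S)\prod_{e\in S}x_e$ and $g_\nu$ are log-concave for positive $x$. Suppose also that a set of positive weight is given for each, with a bound $\mathcal R$ on the ratios of nonzero weights. Then the coefficient of $\prod_{e\in\mathcal U}x_e$ in $g_\mu g_\nu$ can be estimated to relative error $\eta$, with probability at least $3/4$, in time polynomial in $|\mathcal U|$, $\ln\mathcal R$ and $1/\eta$.

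Failure probabilities below are made small by repetition and taking medians.

Call $X$ an orbital rotation if it is the Fock space operator induced by an $n\times n$ unitary matrix $X_1$. For such an operator,

$$u_X^\pm(\xi)=c^{L/2}e^{-\lambda\sum\xi_{li}/2}\det(1+B_1D_1\cdots B_MD_M).$$

Here $D_l=\mathrm{diag}(e^{\lambda\xi_{li}})$, $B_1=e^{\mp\delta h/2}X_1e^{\mp\delta h/2}$, and $B_l=e^{\mp\delta h}$ for $l>1$.

The determinant equals that of an $L\times L$ block matrix [13]. This has identity blocks on the diagonal, $-B_lD_l$ in position $(l-1,l)$, and $B_1D_1$ in position $(M,1)$. Each column depends on only one field. Absorbing the prefactors in the columns, we get

$$u_X^\pm(\xi)=\det(\mathbf v_{1,\xi_1},\dots,\mathbf v_{L,\xi_L})\tag{13}$$

for $2L$ known vectors. We round their entries to polynomially many bits. The resulting error in (4) and (5) is negligible compared with $\eta Z_A$, because there are $2^L$ terms and $Z_A\ge1$.

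Take $\mathcal U=\{1,\dots,L\}\times\{\pm1\}$ and

$$g_\mu=\det\Big(\sum_{e\in\mathcal U}x_e\mathbf v_e\mathbf v_e^\dagger\Big),\qquad g_\nu=\prod_{k=1}^L(x_{k,+}+x_{k,-}).$$

Both polynomials are log-concave. By the Cauchy–Binet formula the weights $\mu(S)$ are squared moduli of determinants, and the required coefficient is $\|u_X^\pm\|^2$. Gaussian elimination finds a set of positive weight or shows that there is none. After rounding, $\ln\mathcal R$ is polynomially bounded.

Fixing $\xi_k$ amounts to replacing the $k$th factor of $g_\nu$ by $x_{k,-\xi_k}$, so the theorem also estimates all the conditional sums. Choosing the fields one at a time [15], we can sample from $|u_X^\pm|^2/\|u_X^\pm\|^2$ within total variation distance $\eta^2$ in polynomial time.

We now estimate (4) for $u=u_X^+$ and $v=u_Y^-$, by the usual sampling estimator for an overlap [16]. If $u=0$ the answer is zero. Otherwise let $\hat w$ estimate $\|u\|^2$ to relative error $\eta$, and let $\hat Z$ estimate $Z_A$ within a constant factor; the latter is the case $X=1$. Draw $\xi$ with weight $|u|^2$ and record

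$$f(\xi)=\hat w\,v(\xi)/\overline{u(\xi)}.$$

Record zero instead if $u(\xi)=0$ or $|f|>\hat Z/\eta$.

With exact sampling and no cutoff, (3) and (5) show that $f$ has mean $\sum uv+O(\eta Z_A)$ and second moment $O(Z_A^2)$. The cutoff therefore shifts the mean by $O(\eta Z_A)$. After the cutoff $|f|=O(Z_A/\eta)$, so imperfect sampling changes the mean by $O(\eta Z_A)$ and the second moment by $O(Z_A^2)$. Thus $O(\eta^{-2})$ samples determine $\mathrm{Tr}[(X\otimes Y)e^{-\beta H_-}]$ within $O(\eta Z_A)$.

These traces suffice. The projector on $N_1-N_2=q$ is the average of $e^{i\alpha(N_1-N_2-q)}$ over $\alpha=2\pi k/(2n+1)$, $0\le k\le2n$. The occupation of any orbital is $\hat n=(1-e^{i\pi\hat n})/2$. The operator $a_i^\dagger a_j+a_j^\dagger a_i$ is the difference of the occupations of the orbitals $(a_i\pm a_j)/\sqrt2$.

Each bond order, spin correlation or charge correlation, multiplied by the projector, is therefore a combination of operators $X\otimes Y$ whose coefficients have bounded absolute sum. Taking $\eta=\varepsilon/(C\mathcal N_q)$ and using Theorem 1, we obtain the following.

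**Theorem 2.** *For $|q|\le n/2$, a randomized algorithm finds $Z_q$ to relative error $\varepsilon$, and all thermal averages $p_{ij}$, $\langle S_i^zS_j^z\rangle$ and $\langle\hat n_i\hat n_j\rangle$ with $n+q$ electrons to absolute error $\varepsilon$. It succeeds with probability at least $3/4$, in time polynomial in $\beta t$, $\beta U$, $1/\varepsilon$ and $\mathcal N_q$.*

### 2.4 Comparison with Exact Results for Rings

For benzene, or any bipartite molecule, all charges may be taken to vanish. Then $R=0$, and Theorem 1 gives the known equivalence of the repulsive and attractive models.

For a three-membered ring, charges $\pm1$ give $R=1/3$. The Hückel levels are $-2t,t,t$, so $E_0-E_A\to t$ as $U\to0$. The bound is $\pi^2t/(6\sqrt2)<1.17t$. The constant $1/(2\sqrt2)$ in (11) is thus close to the best possible.

## 3 Results on Fragments of $C_{60}$

The networks of the three fragments studied in [1] can be solved by hand. The bounds below hold for every $U>0$.

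*Pyracylene.* Put charges $+1$ and $-1$ on the pentagons. The potentials are $\pm1/5$ there and zero on the other faces. Hence $R=2/5$ and $0\le E_0-E_A<1.40t$.

*Fluoranthene.* Put $+1$ on the pentagon and $-1$ on the outer face. Current leaves through the two bridging bonds, the benzene ring and the two naphthalene rings. Their parallel conductance is $2+\frac56+2\cdot\frac45$. Hence $R=30/133$ and $0\le E_0-E_A<0.79t$.

*Corannulene.* With the same charges there are five parallel routes, each of resistance $1+\frac13$. Hence $R=4/15$ and $0\le E_0-E_A<0.94t$.

## 4 Results on the Fullerenes

### 4.1 Resistance of a Cage

We put $Q=0$ on the hexagons and $Q=\pm1$ on the pentagons, six of each sign. The choice matters: on a long thin tube, a net charge in one cap makes $R$ proportional to $n$. We show that on every fullerene some choice gives

$$R\le\frac{6\sqrt3}{5\pi}\ln n+C.\tag{14}$$

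The best choice can be found by solving (8) for all 924 possibilities.

*The dual surface.* The dual graph triangulates the sphere with $n$ triangles. Make each one equilateral with unit side. The surface has area $\sqrt3n/4$ and is flat except for twelve cone points of angle $5\pi/3$. Map it conformally to the Riemann sphere, sending the centre of one triangle to infinity and the cone points to $z_1,\dots,z_{12}$. The metric has the known form [17]

$$ds=\Lambda\prod_j|z-z_j|^{-1/6}\,|dz|.\tag{15}$$

Indeed, the logarithm of the ratio of the two sides is harmonic and bounded, hence constant.

The discs of radius $a=1/3$ about the cone points are disjoint and avoid infinity. The $j$th has a conformal coordinate $\zeta$, $|\zeta|\le1$, in which $ds=\frac{5a}6|\zeta|^{-1/6}|d\zeta|$. Write $z=F_j(\zeta)$ there, and put $\rho_j=|F_j'(0)|$. Comparison with (15) at $\zeta=0$ gives

$$-\ln\rho_j=\frac65\ln\frac{6\Lambda}{5a}-\frac15\sum_{i\ne j}\ln|z_i-z_j|.\tag{16}$$

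Let $\omega_j$ be the uniform probability measure on the circle $|\zeta|=1$. Put $\omega=\sum_jQ_j\omega_j$, with logarithmic energy

$$J=-\iint\ln|z-z'|\,d\omega(z)\,d\omega(z').$$

For two different circles, the mean value property shows that $\ln|z-z'|$ averages to $\ln|z_i-z_j|$. On a single circle, split the logarithm as

$$\ln|\zeta-\zeta'|+\ln\left|\frac{F_j(\zeta)-F_j(\zeta')}{\zeta-\zeta'}\right|.$$

The first term averages to zero. The second is harmonic in each variable and averages to $\ln\rho_j$. With (16), and summing over ordered pairs,

$$J=\frac{72}5\ln\frac{6\Lambda}{5a}-\sum_{i\ne j}\Big(\frac15+Q_iQ_j\Big)\ln|z_i-z_j|.\tag{17}$$

*Comparison with the network.* Extend the potentials $V_f$ linearly over each triangle. A triangle contributes $1/(2\sqrt3)$ times the sum of its three squared potential differences to $\int|\nabla V|^2$. Thus $\int|\nabla V|^2=R/\sqrt3$, and this integral is conformally invariant.

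The measure $\omega$ has total mass zero. Its potential $\Phi$, defined by $-\nabla^2\Phi=\omega$, has $\int|\nabla\Phi|^2=J/(2\pi)$. Hence

$$\Big(\int V\,d\omega\Big)^2=\Big(\int\nabla V\cdot\nabla\Phi\Big)^2\le\frac{RJ}{2\sqrt3\,\pi}.$$

By linearity and the fivefold symmetry of the cone, there is an absolute constant $c_1$ such that

$$\int V\,d\omega_j=V_j+c_1\sum_{f\sim j}(V_f-V_j)=V_j-c_1Q_j.$$

So $\int V\,d\omega=R-12c_1$. Expanding the square and dividing by $R$,

$$R\le\frac J{2\sqrt3\,\pi}+24c_1.\tag{18}$$

*Use of the area.* Put $b_j=(1+|z_j|^2)^{1/2}$, and let $d_{ij}=|z_i-z_j|/(b_ib_j)\le1$ be the chordal distance. Put $\Lambda'=\Lambda\prod_jb_j^{-1/6}$. Since $|z-z_j|\le b_j(1+|z|^2)^{1/2}$, (15) gives

$$\frac{\sqrt3\,n}4\ge\Lambda'^2\int\frac{d^2z}{(1+|z|^2)^2}=\pi\Lambda'^2.$$

For each $j$, neutrality gives $\sum_{i\ne j}(\frac15+Q_iQ_j)=\frac65$. So (17) is unchanged when $\Lambda$ and $|z_i-z_j|$ are replaced by $\Lambda'$ and $d_{ij}$. Therefore

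$$J\le\frac{36}5\ln n+C+\Sigma,\qquad\Sigma=\sum_{i\ne j}\Big(\frac15+Q_iQ_j\Big)\ln\frac1{d_{ij}}.\tag{19}$$

*Choice of signs.* We are still free to translate and rescale $z$. Do so in such a way that a smallest closed disc containing at least seven of the $z_j$ is the unit disc.

Any seven of the twelve points then include one with $|z_i|\le1$. They also include a second at distance $\ell\ge1$ from it, since otherwise they would fit in a smaller disc. For this pair $b_ib_j\le\sqrt2\,(1+4\ell^2)^{1/2}\le\sqrt{10}\,\ell$. Any seven points therefore have chordal diameter at least $1/\sqrt{10}$.

For $0<r\le1$, join two points when $d_{ij}\le r$, and call the connected components $r$-clusters. These form a nested family. We can thus list the twelve points so that every cluster, at every scale, is consecutive in the list. Assign alternating signs along the list. A cluster of $k$ points then has squared total charge $k\bmod2$.

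Let $d^*_{ij}$ be the least $r$ for which $i$ and $j$ share a cluster. Then $d_{ij}/11\le d^*_{ij}\le d_{ij}$, so replacing $d$ by $d^*$ changes $\Sigma$ by at most a constant. Writing $\ln(1/d^*_{ij})=\int_{d^*_{ij}}^1dr/r$ and summing within clusters,

$$\Sigma\le C+\int_0^1\frac{dr}r\sum_{r\text{-clusters}}\Big[\frac{k(k-6)}5+(k\bmod2)\Big].$$

For $k=1,\dots,6$ the bracket equals $0,-\frac85,-\frac45,-\frac85,0,0$. A cluster with $k\ge7$ requires $r\ge1/(11\sqrt{10})$, and this range contributes a bounded amount. Hence $\Sigma\le C$, and (18) and (19) prove (14).

### 4.2 Energies, Average Sign and Running Time

We insert (14) in (11), noting that $3\sqrt6\,\pi/10<2.31$ and $23\cdot6\sqrt3\,\pi/5<151$. Equation (6) and Theorems 1 and 2 then give our main result.

**Theorem 3.** *There is an absolute constant $C$ such that the following hold for every fullerene $C_n$, all $0\le t_{ij}\le t$ and every $U>0$.*

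*(a) The ground state energy satisfies*

$$0\le E_0-E_A\le\min\{2.31\,t,\ 151\,t^2/U\}\,(\ln n+C).$$

*With probability at least $3/4$, an interval of this width plus $\varepsilon t$ containing $E_0$ can be found in time polynomial in $n$, $U/t$ and $1/\varepsilon$.*

*(b) Determinant Monte Carlo for (1) has*

$$\liminf_{M\to\infty}\langle\mathrm{sign}\rangle\ge(e^Cn)^{-2.31\,\beta t}.$$

*(c) For the neutral molecule, the partition function, bond orders, and spin and charge correlations can be found to accuracy $\varepsilon$, in the sense of Theorem 2, in time*

$$n^{O(1+\beta t)}\,\mathrm{poly}(\beta U,1/\varepsilon).$$

*An ion with $|q|\le n/2$ excess electrons costs a further factor $e^{O(|q|(1+\beta t+\beta U))}$.*

For uniform hopping, a product of two-site ground states on a Kekulé structure shows that $E_0+nU/4\le-2nt^2/(U+2t)$. In the convention of [1], the relative error in (a) is therefore $O(\ln n/n)$ uniformly in $U$. In particular it stays small at strong coupling.

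### 4.3 Ground State of $C_{60}$

Give opposite pentagons equal charges, with three pairs positive and three negative. Then (8) is solved by $V=5Q/22$ on each pentagon and, on each hexagon, $1/22$ of the sum of the three adjacent charges. Hence $R=30/11$ and $0\le E_0-E_A<9.52t$ for every $U$.

The lower bound $E_A$ is much closer than this at weak coupling. For uniform $C_{60}$ at $U=0$, the ground state on the whole Fock space is unique and neutral. Since all atoms are equivalent, it has $\langle\hat n_{i\sigma}\rangle=\frac12$. For small $U$, $E_0$ and $E_A$ are thus the values at $U$ and $-U$ of an analytic function with no linear term, and $E_0-E_A=O(U^3)$.

The equivalence of the atoms also lets us prove the bond order inequality of [1] at weak coupling. We adapt the bound of Langer and Mattis [18] to this non-bipartite graph.

Every spin multiplet has a member with thirty electrons of each spin, so we work in that sector. Split $H$ into two parts, each containing the hopping of one spin and half the interaction. In each part the occupations of the other spin are conserved. They define a diagonal matrix $S$ with entries $\pm1$ and trace zero. For any real $\mu$, the energy of that part is at least $-\frac12\mathrm{tr}|X|$, where $X=h-\mu+US/4$.

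Put $Y=[(h-\mu)^2+U^2/16]^{1/2}$. The matrix $(h-\mu)Y^{-1}$ has constant diagonal, so $\mathrm{tr}\,X^2Y^{-1}=\mathrm{tr}\,Y$. The inequality $2\,\mathrm{tr}|X|\le\mathrm{tr}\,X^2Y^{-1}+\mathrm{tr}\,Y$ then gives

$$E_0\ge-\mathrm{tr}\,Y\ge-\sum_k|\epsilon_k-\mu|-\frac{U^2}{32}\sum_k\frac1{|\epsilon_k-\mu|},\tag{20}$$

where $\epsilon_k$ are the Hückel levels. This holds with or without bond alternation.

Let $H(y)$ have $t_{hh}=1+2y$ and $t_{hp}=1-y$. In any state, with $p_{hh}$ and $p_{hp}$ averaged over the two classes of bonds,

$$\langle H(y)\rangle=\langle H(0)\rangle-120\,y\,(p_{hh}-p_{hp}).\tag{21}$$

For $H(0)$, the Hückel determinant has energy $-93.1616\ldots$, so $E_0<-93.16$.

For $y=-1/14$ the levels are $\epsilon_k=-\frac{15}{14}x_k$, with the $x_k$ of Table 1. These satisfy

$$\sum_k|x_k-0.3|<86.425,\qquad\sum_k|x_k-0.3|^{-1}<75.2.$$

By (20), the ground state energy of $H(-1/14)$ exceeds $-92.60-2.2U^2$. Applying (21) to any ground state of the uniform cage,

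$$p_{hh}-p_{hp}>\frac7{60}\,(0.56-2.2U^2).\tag{22}$$

The h–h bonds are thus stronger for $U\le t/2$. By (21) and the variational principle, the ground state value of $p_{hh}-p_{hp}$ is nondecreasing in $y$ at every $U$, so bond alternation can only increase it.

## 5 Summary

The pentagons of a fullerene raise the Hubbard energy above that of a sign-free model by an amount at most logarithmic in the size of the cage. This yields a trial state with a proved error at all couplings, a power-law bound on the average sign, and a polynomial-time algorithm for the exact model at every fixed temperature.

These are guarantees on accuracy and cost, and they do not replace the best numerical energies for $C_{60}$ itself. The degree of the polynomial is large and grows with $\beta t$. We do not obtain the total ground state energy to arbitrarily small error in polynomial time, and we do not know whether the logarithm in Theorem 3(a) is necessary. Inequality (22) does not reach the couplings $U\ge t$ at which $C_{60}$ was studied in [1].

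## References

1. B. Srinivasan, S. Ramasesha and H. R. Krishnamurthy, arXiv:cond-mat/9605002.
2. *Symmetrized PQMC studies of the ground state of $C_{60}$*, arXiv:cond-mat/9605136; *QMC calculation of the electronic binding energy in a $C_{60}$ molecule*, arXiv:cond-mat/0411422; *Precision projection quantum Monte Carlo for finite molecules and low-dimensional materials*, arXiv:2612.28553.
3. R. Rausch and C. Karrasch, arXiv:2505.21455.
4. V. I. Iglovikov, E. Khatami and R. T. Scalettar, arXiv:1501.02832.
5. Z. Han, Y. Zhao and Z.-W. Liu, arXiv:2609.35159; see also the survey in Sec. 1.2 of [8].
6. X. Chen and K. Liu, *An FPRAS for counting common bases of two matroids*, arXiv:2610.06724.
7. OpenAI, *Approximate counting of common bases of two matroids*, preprint (2026).
8. C. Rayudu, J. Takahashi, O. Parekh and A. Zhao, *Efficient classical simulation of Fermi-Hubbard models with Kramers symmetry*, arXiv:2611.10039.
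9. L. Faria, S. Klein and M. Stehlík, SIAM J. Discrete Math. **26**, 1458 (2012).
10. H. Shiba, Prog. Theor. Phys. **48**, 2171 (1972); E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).
11. E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961); J. Villain, J. Phys. C **10**, 4793 (1977).
12. X. Zhang, G. Pan, X. Y. Xu and Z. Y. Meng, arXiv:2112.06139.
13. J. E. Hirsch, Phys. Rev. B **28**, 4059 (1983); R. Blankenbecler, D. J. Scalapino and R. L. Sugar, Phys. Rev. D **24**, 2278 (1981).
14. K. Kubo and T. Kishi, Phys. Rev. B **41**, 4866 (1990). For the Duhamel product see F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).
15. M. Jerrum, L. Valiant and V. Vazirani, Theor. Comput. Sci. **43**, 169 (1986).
16. M. Van den Nest, Quantum Inf. Comput. **11**, 784 (2011).
17. M. Troyanov, Enseign. Math. **32**, 79 (1986); W. P. Thurston, Geom. Topol. Monogr. **1**, 511 (1998).
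18. W. D. Langer and D. C. Mattis, Phys. Lett. A **36**, 139 (1971).
19. F. R. K. Chung and S. Sternberg, J. Graph Theory **16**, 605 (1992).

**Table 1.** Factors of the characteristic polynomial of the $C_{60}$ adjacency matrix with weight $1$ on h–p bonds and $r$ on h–h bonds [19], and their roots at $r=4/5$.

| Factor | Power | Roots $x_k$ |
|---|---|---|
| $x-r-2$ | 1 | $2.8$ |
| $x^2+x-r^2+r-1$ | 5 | $0.5440,\ -1.5440$ |
| $x^3-(r+1)x^2-(r^2-2r+3)x+r^3-r^2+r+2$ | 5 | $2.1729,\ 0.9380,\ -1.3109$ |
| $x^2+x-r^2-1$ | 4 | $0.8748,\ -1.8748$ |
| $x^2+x-(r+1)^2$ | 4 | $1.3682,\ -2.3682$ |
| $x^2+(2r+1)x+r^2+r-1$ | 3 | $-0.1820,\ -2.4180$ |
| $x^4-3x^3-(2r^2-r+1)x^2+(3r^2-4r+8)x+r^4-r^3+r^2+4r-4$ | 3 | $2.5786,\ 1.8090,\ 0.0394,\ -1.4271$ |
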